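\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\sm}{\setminus}

\title{\textbf{The Number of Minimum $k$-Cuts:\\ The Cycle is Extremal}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The cycle on $n$ vertices has $\binom nk$ minimum $k$-cuts. Can another weighted graph have more? For $k=2$ the answer is no, by a theorem from the 1970s. For $k\ge3$, a line of work starting with Karger and Stein has brought the upper bound down to $k^{O(k^2)}n^k$. This has the right exponent, but it is far from the count for the cycle.

We determine the exact maximum whenever $n$ is polynomially large in $k$. There is an absolute constant $C$ such that every connected graph on $n\ge k^C$ vertices has at most $\binom nk$ minimum $k$-cuts. We also find all graphs that attain this bound. Some condition on $n$ is necessary, since the bound fails for $k<n\le 3k-4$. For arbitrary $n$ we prove the bound $k^{o(k)}\binom nk$.
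\end{abstract}

\section{Introduction}

Let $G=(V,E,w)$ be a connected graph with $n$ vertices and positive edge weights. A \emph{$k$-cut} is a partition of $V$ into $k$ nonempty parts, and its weight is the total weight of the edges between different parts. We study how many $k$-cuts can have the minimum weight $\lambda_k$. The parts of a minimum $k$-cut are connected, so it does not matter whether we count partitions or edge sets.

For $k=2$, Dinits, Karzanov and Lomonosov~\cite{DKL76} proved that the maximum is $\binom n2$. For larger $k$, random contraction gives the bound $O(n^{2k-2})$~\cite{KS96}, and tree packing gives a similar one~\cite{Tho08}. Gupta, Lee and Li~\cite{GLL19} were the first to improve the factor $2$ in the exponent, obtaining $O(n^{1.981k})$ for large constant $k$. They later reached $n^{k+o(1)}$~\cite{GLL20}. The best bound we know of is $k^{O(k^2)}n^k$, due to Gupta, Harris, Lee and Li~\cite{GHLL22}. On the other side, the cycle has $\binom nk\approx n^k/k!$ minimum $k$-cuts. So the exponent of $n$ is settled, but the extremal question is not: \emph{does the cycle have the largest number of minimum $k$-cuts?}

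We show that it does, once $n$ is polynomially large in $k$. In the following statements, parallel edges are regarded as one edge.

\begin{theorem}[Extremal Result]\label{thm:main}
There is an absolute constant $C$ such that for all $k\ge3$ and $n\ge k^C$, the graph $G$ has at most $\binom nk$ minimum $k$-cuts. Equality holds if and only if $G$ has exactly one cycle, at most $k-2$ bridges, and equal weights on all edges.
\end{theorem}

The main step is to show that only cycles can produce this many cuts.

\begin{theorem}[Stability]\label{thm:stab}
There are absolute constants $c,C>0$ such that for all $k\ge3$ and $n\ge k^C$, all but at most $n^{-c}\binom nk$ of the minimum $k$-cuts of $G$ have the following property: contracting the parts gives a cycle with equal edge weights.
\end{theorem}

\begin{theorem}[All Values of $n$]\label{thm:all}
For all $n\ge k\ge3$, the graph $G$ has at most $k^{o(k)}\binom nk$ minimum $k$-cuts, where the $o(k)$ term does not depend on $n$.
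\end{theorem}

Theorem~\ref{thm:main} needs a lower bound on $n$. Let $k<n\le3k-4$, and join two vertices by three internally disjoint unit-weight paths, with $n+1$ edges in total and at most $k-1$ edges each. Deleting $k$ edges can leave $k$ components only if a cycle survives. That would put all $k$ edges on one path, which is impossible. Deleting any $k+1$ edges leaves a forest with $k$ components. So this graph has $\binom{n+1}{k+1}>\binom nk$ minimum $k$-cuts.

Our constant $C$ is very large, and we do not know whether a threshold linear in $k$ suffices. Our results are extremal ones; we do not improve the time needed to enumerate the cuts for fixed $k$.

\subsection{Our Techniques}

As in~\cite{GLL19}, we build a minimum $k$-cut by splitting one part at a time, and we bound the number of choices at each step. The new difficulty is that we cannot afford to lose even a constant factor per step. Think of the weights as scaled so that $\lambda_k=k$, as in the unit cycle.

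\paragraph{A Simpler Case.} Suppose that one step has weight about $2$, that the other $k-2$ steps have weight about $1$, and that no part we meet can be broken up more cheaply. The first kind of step has about $n^2$ choices. The cuts of weight about $1$ do not cross, and there are barely more than $n$ of them. This remains true if we include those that become available only after earlier steps. So we can describe all $k-2$ steps by a single string of about $n$ bits with $k-2$ ones. This is where the factor $1/k!$ comes from.

\paragraph{The General Case.} Every other kind of step costs a factor $k^{O(1)}$ in the description. We charge these steps to a quantity called \emph{waste}, and each unit of waste saves a power of $n$. For $n\ge k^C$ the savings dominate. It follows that almost every minimum $k$-cut has little waste, and we show that almost all such cuts are close to cycles.

\paragraph{From Approximate to Exact.} All minimum $k$-cuts have exactly the same weight. We use this to show that almost all approximate cycles are exact, which gives Theorem~\ref{thm:stab}. If $G$ has at least $\binom nk$ minimum $k$-cuts, uncrossing then produces one cycle through almost all vertices. A direct count finishes the proof.

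\subsection{Other Related Work}

Cong and Xu~\cite{CX26} recently proved that, for fixed $k$ and $\alpha$, there are $O(n^{\lceil\alpha k\rceil-1})$ $k$-cuts of weight less than $\alpha\lambda_k$. This sharpens the exponent for approximate cuts, and gives $O(n^k)$ for minimum ones. Reinelt and Wenger~\cite{RW10} studied partitions in which every part is a side of a minimum $2$-cut.

\paragraph{Algorithms.} All minimum $k$-cuts can be listed in randomized time $n^k(\log n)^{O(k^2)}$~\cite{GHLL22}. Building on work with Li~\cite{LV26}, Vaughn~\cite{Vau26} finds a single one in time $k^{O(k^2)}n^{k-1}\log^{O(1)}n$, for polynomially bounded weights.

\paragraph{Borrowed ideas.} Our main imported tool is the linear bound on small cuts from~\cite{GHLL22}. Lemma~\ref{lem:perc} is a version of the contraction analysis of~\cite{GLL20,GHLL22}, with better dependence on $k$ and a slightly worse exponent. A chain/antichain argument similar to the one in Lemma~\ref{lem:cheap} appears in~\cite{CX26}. Lemma~\ref{lem:forced} is the usual uncrossing for principal partitions~\cite{Nar91}. The bit string is a mistake-bound argument in the style of Littlestone~\cite{Lit88}, and \S\ref{sec:cycles} follows the spirit of~\cite{DKL76}.

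\section{Preliminaries}

\paragraph{Notations.} For a partition $P$ of $V$, let $|P|$ be its number of parts, $E(P)$ the set of edges between different parts, and $w(P)$ their weight. We write $\partial A$ for the set of edges leaving $A$, and $w(A,B)$ for the weight between disjoint sets $A$ and $B$. A \emph{pair} of $P$ consists of two parts $A,B$, and has weight $w(A,B)$. A refinement $P$ of $Y$ \emph{adds} $|P|-|Y|$ parts at \emph{cost} $w(P)-w(Y)$.

A \emph{cut of} $U\subseteq V$ is a partition of $U$ into two nonempty sides, with weight measured in $G[U]$. The set $U$ is \emph{$x$-connected} if all its cuts have weight at least $x$. A cut \emph{splits} a set if both sides meet that set. Two cuts \emph{cross} if one splits both sides of the other. A cross-free family of cuts of $U$ is represented by a tree. Its edges are the cuts, its nodes carry disjoint sets with union $U$, and only nodes of degree at least $3$ can be empty. In particular, the family has fewer than $2|U|$ members.

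Throughout, $k\ge3$ and $\gamma:=k^{-10}$.

\paragraph{Known bounds.} We use the following two facts.

\begin{fact}[\cite{Kar93,KS96}]\label{fact:karger}
Consider a connected graph with $N\ge2$ vertices.
\begin{enumerate}
\item[(a)] If it is $\frac12$-connected and $y\ge1$, it has $N^{O(y)}$ partitions of weight at most $y$.
\item[(b)] It has at most $\binom N{k-1}^2\le4^N$ minimum $k$-cuts.
\end{enumerate}
\end{fact}

For (a), random contraction down to $\lceil8y\rceil$ vertices preserves each such partition with probability at least $N^{-8y}$.

\begin{fact}[{\cite[\S3--4]{GHLL22}}]\label{fact:medium}
For $N\ge j\ge3$, an $N$-vertex graph has at most $j^{O(j)}N$ cuts of weight less than $2\lambda_j/j$, where $\lambda_j$ is its minimum $j$-cut weight.
\end{fact}

This is stated in~\cite{GHLL22} for multigraphs. It extends to real weights by a small perturbation and scaling.

\paragraph{Normalization.} Set $\lambda_1=0$, and scale the weights so that $\max_{1\le j<k}\frac{\lambda_k-\lambda_j}{k-j+1}=1$. Then
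\begin{equation}\label{eq:norm}
w(Y)\ge\lambda_k-(k-|Y|)-1\qquad\text{for every partition $Y$ with $|Y|<k$.}
\end{equation}
Taking $Y=\{V\}$ shows that $\sigma:=k-\lambda_k\ge0$. Also, any $m$ parts of a minimum $k$-cut span weight at most $m$, as we see by merging them.

Let $Q$ be a partition attaining equality in \eqref{eq:norm}, and put $\kappa:=k-|Q|\ge1$. If $\sigma=0$, we take $Q=\{V\}$. By \eqref{eq:norm} and the definition of $\lambda_k$,
\begin{equation}\label{eq:Q}
\text{adding $i$ parts to $Q$ costs at least $i$ if $i<\kappa$, and at least $\kappa+1$ if $i\ge\kappa$.}
\end{equation}
Choose one \emph{root} vertex in each part of $Q$. By \eqref{eq:Q}, if $Z_1,\dots,Z_\kappa$ are disjoint nonempty sets containing no root, then
\begin{equation}\label{eq:iso}
w(\partial Z_1\cup\dots\cup\partial Z_\kappa)\ge\kappa+1.
\end{equation}

\paragraph{Counting cuts of small weight.} The next three statements are proved in Appendix~\ref{app}.

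\begin{lemma}[Few Cheap Cuts]\label{lem:cheap}
\leavevmode
\begin{enumerate}
\item[(a)] There is a partition with fewer than $k$ parts, none of which is split by a cut of $V$ of weight less than $1+1/k$.
\item[(b)] Let $F\subseteq E$ have weight at most $3k$, and let $0<\xi\le1$. There is a partition $\mathcal A$ with $O(k^3/\xi)$ parts such that every $Z\subseteq V$ with $w(\partial Z\sm F)\le1-\xi$ is a union of parts of $\mathcal A$.
\end{enumerate}
\end{lemma}

\begin{lemma}[Contraction]\label{lem:perc}
For every $\eps\in(0,1]$ there is a constant $D$ with the following property. For each $F\subseteq E$ of weight at most $3k$, there is a random partition $\mathcal D$ such that every partition $P$ with $w(P)\le3k$ satisfies
\[
\Pr\big[\mathcal D\text{ refines }P\text{ and }|\mathcal D|\le Dk\big]\ge\tfrac12(1+n/k)^{-(1+\eps)\,w(E(P)\sm F)}.
\]
\end{lemma}

\begin{corollary}\label{cor:count}
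Fix $\eps\in(0,1]$ and a partition $Y$. The hidden constants below depend only on $\eps$.
\begin{enumerate}
\item[(a)] $Y$ has at most $k^{O(k)}n^{(1+\eps)y}$ refinements of cost at most $y$ and weight at most $3k$.
\item[(b)] Suppose that $w(Y)\le k$ and that $U$ is a $\frac12$-connected part of $Y$. Then $U$ has at most $k^{O(1)}n^{(1+\eps)y}$ cuts of weight at most $y$, for each $y\in[1,4]$. It has at most $k^{O(1)}$ cuts of weight at most $1-\gamma$.
\end{enumerate}
\end{corollary}

The proofs use only \eqref{eq:Q}. So these statements also apply after we contract subsets of the parts of $Q$.

\section{Cuts that are Close to Cycles}\label{sec:near}

A \emph{unit cycle} is a partition with at least three parts whose contraction gives a cycle with all weights $1$. We prove Theorem~\ref{thm:stab} by showing that all but $n^{-c}\binom nk$ minimum $k$-cuts are unit cycles. This section handles bounded $k$, and \S\ref{sec:split} handles large $k$. Both use the lemma below.

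\subsection{From Near-Cycles to Unit Cycles}

A \emph{near-cycle} is a minimum $k$-cut whose parts have a cyclic order in which all consecutive pairs have weight more than $1-\gamma$. Suppose that a near-cycle $K$ is not a unit cycle. Since $w(K)\le k$, its lightest consecutive pair has weight less than $1$. Fix such a pair, and let $P(K)$ be obtained by merging it.

\begin{lemma}[Rigidity]\label{lem:rigid}
Each partition $P$ equals $P(K)$ for at most $O(k^3)$ such near-cycles $K$.
\end{lemma}

\begin{proof}
Fix the part $U$ of $P$ that $K$ splits. There are fewer than $k$ choices. Each remaining $K$ corresponds to a cut of $U$ of weight $\omega:=\lambda_k-w(P)$, and all its consecutive pairs have weight at least $\omega$. Put $\Delta:=1-\omega\in(0,\gamma)$.

Every part of $K$ is $\omega$-connected. Otherwise we could split it and merge a consecutive pair not containing it, which would give a lighter $k$-cut. A cut of $U$ that splits both sides of $K$'s cut therefore has weight at least $2\omega$. So our cuts are cross-free.

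Call $w(X,V\sm U)$ the \emph{outer weight} of $X\subseteq U$. Both sides of each of our cuts have outer weight at least $\omega$. The outer weight of $U$ is at most $k-(k-2)\omega=2\omega+k\Delta<3\omega$. So no three sides are pairwise disjoint. The sides that avoid a fixed vertex of $U$ form a laminar family, which is therefore a union of two chains.

Let $A_1\subsetneq\dots\subsetneq A_m$ be one chain. The outer weight of $A_m\sm A_1$ is at most $k\Delta$. Group the sets $A_{i+1}\sm A_i$ into disjoint windows of $\kappa$ consecutive sets. Inside $U$, the edges leaving the sets of a window have weight at most $(\kappa+1)\omega$. By \eqref{eq:iso}, a window without a root has outer weight at least $(\kappa+1)\Delta\ge2\Delta$. There are thus at most $k/2$ windows without a root, and fewer than $k$ with one. Hence $m=O(k^2)$.
\end{proof}

\subsection{Stability for Bounded $k$}\label{sec:bounded}

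Fix $k$, and let the hidden constants depend on $k$. We use Corollary~\ref{cor:count}(a) with $\eps=\gamma/(2k)$. It shows that there are $O(n^{k-\gamma/2})$ partitions of weight at most $k-\gamma$. So we may assume that $\lambda_k>k-\gamma$. Each of the following families of minimum $k$-cuts $K$ has $O(n^{k-\gamma/2})$ members.

\begin{enumerate}
\item \emph{$K$ has a pair of weight in $[\gamma,1-\gamma]$, or $K$ is a near-cycle but not a unit cycle.} Merging the relevant pair gives a partition of weight at most $k-\gamma$. Each such partition arises $O(1)$ times, by Lemma~\ref{lem:cheap}(b) or Lemma~\ref{lem:rigid}.
\item \emph{$K$ refines a cut $X$ of $V$ with $1+\gamma\le w(X)<2\lambda_k/k$.} Fact~\ref{fact:medium} leaves $O(n)$ choices for $X$, and $K$ refines $X$ at cost at most $k-1-\gamma$.
\item \emph{$K$ refines a cut $X$ of $V$ with $w(X)<1+\gamma$.} Lemma~\ref{lem:cheap}(a) leaves $O(1)$ choices for $X$. By \eqref{eq:norm}, $K$ refines $X$ at cost at most $k-1$.
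\end{enumerate}

Let $K$ be in none of these families. The boundary weights of its parts are at least $2\lambda_k/k$ and sum to $2\lambda_k$, so they all equal $2\lambda_k/k\in(2-\gamma,2]$. The union of two parts also has boundary weight at least $2\lambda_k/k$, so every pair has weight at most $1$. Each pair has weight less than $\gamma$ or more than $1-\gamma$. Hence each part lies in exactly two pairs of the second kind. These pairs form a single cycle, since otherwise $K$ would refine a cut of weight less than $k^2\gamma$. So $K$ is a near-cycle, and therefore a unit cycle.

This proves Theorem~\ref{thm:stab} for all $k$ below any given constant $k_0$, with $c$ and $C$ depending on $k_0$.

\section{The Splitting Procedure}\label{sec:split}

We now prove Theorem~\ref{thm:stab} for $k\ge k_0$, where $k_0$ is a large absolute constant. Put
\[
\eta:=\tfrac1{100},\qquad s:=1-\eta,\qquad\theta:=\eta/320,\qquad\rho:=\theta^2/32,\qquad r:=\lfloor\rho k\rfloor\ge200.
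\]
An absolute constant $\eps\le\rho$ is chosen in Lemma~\ref{lem:encode}. We assume $n\ge k^C$, where $C$ is chosen last. A family is \emph{negligible} if it has $O(n^{k-1/10}/k!)$ members. Since $\binom nk\ge n^k/(2\,k!)$, it suffices to show that the minimum $k$-cuts other than unit cycles are negligible.

\subsection{Stiff Partitions}

\begin{definition}
A partition is \emph{stiff} if every refinement that adds $i\le r$ parts costs at least $si$. A \emph{light cut} of a partition is a cut of one of its parts with weight at most $1+\eta$.
\end{definition}

A refinement of a stiff partition that adds more than $r$ parts costs at least $sr$, since we can coarsen it. The following lemma is proved in Appendix~\ref{app:stiff}.

\begin{lemma}\label{lem:nonstiff}
The minimum $k$-cuts that are not stiff form a negligible family.
\end{lemma}

\begin{lemma}[Forced Refinements]\label{lem:forced}
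Suppose that $Y$ is not stiff. Let $Y'$ be a refinement that adds $i\ge1$ parts at cost less than $si$, with $i$ as small as possible. Then $Y'$ splits only one part of $Y$, and every stiff partition $K$ that refines $Y$ also refines $Y'$.
\end{lemma}

\begin{proof}
The first claim holds because costs add over the parts of $Y$. For the second, let $K\wedge Y'$ be the coarsest common refinement and $K\vee Y'$ the finest common coarsening. We have
\[
|K\wedge Y'|+|K\vee Y'|\ge|K|+|Y'|,\qquad w(K\wedge Y')+w(K\vee Y')\le w(K)+w(Y').
\]
Suppose that $K\vee Y'$ adds $j\le i$ parts to $Y$. Then $K\wedge Y'$ adds at least $i-j$ parts to $K$, so it costs at least $s(i-j)$. Hence $K\vee Y'$ refines $Y$ at cost less than $sj$. This forces $j\ge1$, and then $j=i$ by minimality. So $K\vee Y'=Y'$.
\end{proof}

\begin{lemma}\label{lem:light}
Let $Y$ be stiff. Its parts are $s$-connected, and the light cuts of each part are cross-free. In total, its parts have at most $n+n/r$ light cuts, and $O(n)$ cuts of weight less than $2-3\eta$.
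\end{lemma}

\begin{proof}
Connectivity is the case $i=1$ of stiffness. Two crossing light cuts would add three parts at cost at most $2(1+\eta)<3s$.

Consider the tree representing the light cuts of a part $U$. An empty node of degree $d\ge3$ divides $U$ into $d$ sets at cost at most $d(1+\eta)/2<s(d-1)$. So $d\ge r+2$. The tree has at most $|U|$ leaves, and hence at most $|U|/r$ empty nodes. It therefore has at most $|U|+|U|/r$ edges.

Finally, if $|U|\ge201$, then every partition of $U$ into $201$ sets costs at least $200s$. Apply Fact~\ref{fact:medium} with $j=201$, noting that $400s/201>2-3\eta$. Smaller parts have $O(1)$ cuts each.
\end{proof}

\subsection{The Procedure}

Fix an ordering of all cuts and partitions, to break ties. Let $K$ be a stiff minimum $k$-cut. We may choose to \emph{protect} one pair $\{A,B\}$ of $K$ with weight at least $1/5$. A cut is \emph{admissible} if it splits no part of $K$ and does not have $A$ and $B$ on opposite sides.

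The \emph{run} of $K$ starts in the state $Y=\{V\}$, and makes the following moves until $Y=K$.
\begin{itemize}
\item If $Y$ is not stiff, a \emph{forced} move replaces it by the first $Y'$ as in Lemma~\ref{lem:forced}. This move depends only on $Y$.
\item If $Y$ is stiff and no part has an admissible cut, a \emph{closing} move separates $A$ from $B$.
\item Otherwise, let $y$ be the least weight of an admissible cut of a part of $Y$. If $1-\gamma<y\le1+\eta$, a \emph{light} move applies the first admissible light cut. In the other cases we apply the first admissible cut of weight $y$. That move is \emph{cheap} if $y\le1-\gamma$, \emph{medium} if $1+\eta<y<2-3\eta$, and \emph{heavy} if $y\ge2-3\eta$.
\end{itemize}
By Lemma~\ref{lem:forced}, $K$ refines every state. Any $m$ parts of $K$ span weight at most $m$. So if no pair is protected, averaging gives $y\le2$. Otherwise, treating $A\cup B$ as one part gives $y\le\max_{m\ge3}2m/(m-1)=3$.

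The weight of a move is the amount by which it increases $w(Y)$. Let $N_C,N_L,N_M,N_H$ be the numbers of cheap, light, medium and heavy moves. Let $f$ be the number of parts added by forced moves. Let $W$ be the total weight of the forced, cheap and closing moves, and $W_H$ that of the heavy moves. Define
\[
I:=k-1-N_L,\qquad\Omega:=k-N_L-N_M-W_H.
\]
We call $\Omega$ the \emph{waste} of the run.

\begin{lemma}[Waste]\label{lem:waste}
Every run satisfies $I=O(1+\Omega)$. If $\Omega<1/6$, then no pair is protected, there are no forced or cheap moves, and there is exactly one heavy move.
\end{lemma}

\begin{proof}
The weights of the moves sum to $k-\sigma$. Hence
\begin{equation}\label{eq:waste}
\Omega\ge\sigma+W+\eta N_M-k\gamma.
\end{equation}
So $\sigma$, $W$ and $N_M$ are $O(1+\Omega)$. The same holds for $N_C$, since each cheap move has weight at least $s$.

Next we bound $f$. Suppose that the forced moves at the very start add $f_0$ parts at cost $W_0$. Then $W_0\le sf_0$, and $W_0\ge f_0-\sigma$ by \eqref{eq:norm}. So $f_0\le\sigma/\eta$.

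Every other maximal sequence of forced moves follows an unforced move on some part $U$ of a stiff state, and it only subdivides $U$ further. Suppose that $U$ ends up in $m\ge3$ pieces, so that the forced moves add $m-2$ parts. The total weight of these moves, including the unforced one, is half the sum of the boundary weights of the pieces in $G[U]$. Each of these boundary weights is at least $s$. There are three cases.
\begin{itemize}
\item The pieces separate $A$ from $B$. This happens at most once, and the forced moves have weight at least $ms/2-3$.
\item The unforced move is light. The forced moves have weight at least $ms/2-(1+\eta)\ge(m-2)/3$.
\item Otherwise, each piece defines an admissible cut of $U$, so its boundary weight is at least the weight $y\ge s$ of the unforced move. The forced moves have weight at least $my/2-y\ge(m-2)/3$.
\end{itemize}
Altogether $f\le\sigma/\eta+3W+O(1)=O(1+\Omega)$.

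Let $N_E\le1$ be the number of closing moves. Counting parts gives $I=f+N_C+N_M+N_H+N_E$, and so
\begin{equation}\label{eq:parts}
\Omega=1+f+N_C+N_E+N_H-W_H\le1+f+N_C+N_E-(1-3\eta)N_H.
\end{equation}
Since $\Omega\ge-k\gamma$, we get $N_H=O(1+f+N_C)$. This proves the bound on $I$.

Now let $\Omega<1/6$. Then $\sigma+W<1/5$ by \eqref{eq:waste}. The edges of a protected pair would be cut by a forced or closing move, so no pair is protected. There is no cheap move. There is no forced move either, because $f_0\le\sigma+W_0<1$ and each later forced sequence has weight at least $1/3$. Finally, \eqref{eq:parts} gives $\Omega=1$ if $N_H=0$, and $\Omega\le-1+6\eta$ if $N_H\ge2$. Both are impossible.
\end{proof}

\subsection{Encoding a Run}\label{sec:encode}

The \emph{profile} of a run records $I$, the types of the unforced moves in order, and the weight of each heavy move rounded up to a multiple of $\eps$. There are $k^{O(I+1)}$ profiles with a given $I$. A decoder who knows the profile can make the forced moves without help. By Corollary~\ref{cor:count}(b) and Lemma~\ref{lem:light}, it has
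\begin{itemize}
\item $k^{O(1)}$ candidates for a cheap move,
\item $O(n)$ candidates for a medium move, and
\item $k^{O(1)}n^{y+5\eps}$ candidates for a heavy move of weight $y$.
\end{itemize}
We describe these moves by their positions in the candidate lists. The light moves are described together, as follows.

\paragraph{Traces.} Let $Y$ and $Y'$ be stiff states, with $Y'$ the later one. A light cut of $Y$ splits at most one part of $Y'$, because $2s>1+\eta$. If it splits one, the induced light cut of $Y'$ is its \emph{trace}.

Distinct light cuts of $Y$ have distinct traces. To see this, suppose that two of them have the same trace. They cut the same part $U$ and do not cross, so they have sides $Z_1\subsetneq Z_2$. The edges of the common trace have weight at least $s$, and they join $Z_1$ to $U\sm Z_2$. Then $Z_2\sm Z_1$ has boundary weight at most $2(1+\eta)-2s<s$ in $G[U]$. This contradicts the $s$-connectivity of $U$.

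\paragraph{The bit string.} At a light move, the decoder goes through the light cuts of the current state in the fixed order. It skips the traces of cuts it has rejected before, and reads one bit for each other cut. On $0$ it rejects the cut. On $1$ it applies the cut and ends the move. We supply a $1$ exactly when the cut is admissible.

The decoder never skips an admissible cut. There are two kinds of rejected cut to check.
\begin{itemize}
\item The cut splits a part of $K$. Then it has a trace in every later stiff state, and that trace splits the same part of $K$.
\item The cut splits no part of $K$, but separates $A$ from $B$. While $A$ and $B$ lie in one part of the state, its trace separates them too. Afterwards it has no trace, since a trace would have weight at most $1+\eta-1/5<s$.
\end{itemize}
So the decoder reproduces the run.

Rejected cuts of the first kind have distinct traces in $K$. This follows from the skipping rule and the fact that traces of distinct cuts are distinct. By Lemma~\ref{lem:light}, there are at most $n+n/r$ of them. Rejected cuts of the second kind number fewer than $2k$ per move, as they are cross-free cuts between parts of $K$. So the decoder reads at most $n':=n+\lfloor n/r\rfloor+3k^2$ bits. We have $(n'/n)^k=O(1)$. After padding with zeros, the number of possible strings is at most
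\begin{equation}\label{eq:bits}
\binom{n'}{N_L}=O\!\left(\frac{n^{N_L}}{N_L!}\right)=O\!\left(\frac{k^{I+1}n^{N_L}}{k!}\right).
\end{equation}
The same argument applies if we describe one light move by other means and spend no bits on it.

\begin{lemma}\label{lem:encode}
Let $\mathcal K$ be a family of stiff minimum $k$-cuts. Suppose that either no member has a protected pair, or each has one and no stiff partition arises from more than $k^{O(1)}$ members by merging the protected pair. Then the members whose runs have waste at least $1/6$ form a negligible family.
\end{lemma}

\begin{proof}
By the hypothesis, a closing move has $k^{O(1)}$ candidates. Fix the profile of a run with waste $\Omega\ge1/6$. The number of members with this profile is at most
\[
k^{O(I+1)}\,n^{N_L+N_M+W_H+5\eps N_H}/k!\ \le\ k^{O(I+1)}\,n^{k-\Omega+5\eps I}/k!.
\]
By Lemma~\ref{lem:waste}, $I+1\le C_1\Omega$ for an absolute constant $C_1$ that does not depend on $\eps$. Choose $\eps\le1/(25C_1)$. Then
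\[
\Omega-5\eps I\ge\frac{4\Omega}5\ge\frac1{10}+\frac{I+1}{5C_1}.
\]
Summing over all profiles gives at most $\frac{n^{k-1/10}}{k!}\sum_{I\ge0}\big(k^{O(1)}n^{-1/(5C_1)}\big)^{I+1}$. This is negligible when $C$ is large.
\end{proof}

\subsection{Proof of the Stability Theorem}

By Lemma~\ref{lem:nonstiff}, we need only consider stiff $K$. Lemmas~\ref{lem:waste} and~\ref{lem:encode} show that three more families are negligible.
\begin{enumerate}
\item[(i)] \emph{$K$ has a pair of weight in $[1/5,1-\gamma]$.} Protect that pair, and use Corollary~\ref{cor:count}(b) to check the hypothesis of Lemma~\ref{lem:encode}.
\item[(ii)] \emph{$K$ is a near-cycle but not a unit cycle.} Protect the pair merged in $P(K)$, and use Lemma~\ref{lem:rigid}.
\item[(iii)] \emph{The run of $K$ with no protected pair has waste at least $1/6$.}
\end{enumerate}

Take $K$ outside these families, and consider its run with no protected pair. All its states are stiff, and $I=O(1)$, so there are $k^{O(1)}$ possible profiles. There is one heavy move, which splits a part $U$ and has weight $y\in[2-3\eta,2]$. The other $k-2$ moves have weight more than $1-\gamma$. Since $w(K)\le k$, each of them has weight at most
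\begin{equation}\label{eq:other}
3-y+k\gamma\le1+4\eta.
\end{equation}
At the time of the heavy move, every part other than $U$ is already a part of $K$. Otherwise it would later need a second heavy move. We distinguish four cases, and show that the first three are negligible.

\paragraph{Case 1: the heavy move is last.} The state before it has $k-1$ parts. It has no light cut, since such a cut would give a $k$-cut lighter than $K$. A rejected cut would have a trace in this state, so no cut was rejected. The bit string is therefore determined by the profile. This leaves $n^{O(1)}$ choices for $K$, which is negligible for $k\ge k_0$.

\paragraph{Case 2: the heavy move is not last, and $y\le2-2\gamma$.} The heavy move splits $U$ into $X$ and $X'$. The next move splits one of them, say $X'$, into $X_1$ and $X_2$ at cost $z\le1+4\eta$. Name these sets so that $w(X,X_2)\le y/2\le1-\gamma$.

The cut $(X_2,U\sm X_2)$ is admissible, so $w(X,X_2)\ge y-z>1/2$. It follows that $w(X,X_1)\le z$, and that $X\cup X_2$ is $\frac12$-connected. We now describe the two moves differently. First we give the cut $(X_1,U\sm X_1)$, which has weight at most $2z\le2+8\eta$. Then we give the cut $(X,X_2)$. By Corollary~\ref{cor:count}(b), there are at most $k^{O(1)}n^{2.1}$ choices for both together. The other $k-3$ moves contribute a factor $k^{O(1)}n^{k-3}/k!$, by \eqref{eq:bits}. The product is negligible.

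\paragraph{Case 3: the heavy move is not first, and $y>2-2\gamma$.} By \eqref{eq:other}, the first move is a light cut of $V$ of weight less than $1+1/k$. These cuts are cross-free, so Lemma~\ref{lem:cheap}(a) leaves fewer than $2k$ candidates. The number of choices for $K$ is at most $k^{O(1)}n^{2+5\eps}n^{k-3}/k!$, which is negligible.

\paragraph{Case 4: the heavy move is first, and $y>2-2\gamma$.} Every part of $K$ has boundary weight more than $2-2\gamma$, and hence at most $2+2k\gamma$. Call a pair \emph{strong} if its weight exceeds $1-\gamma$. By (i), every pair of weight at least $1/5$ is strong. A part lying in two strong pairs has at most $2(k+1)\gamma$ further boundary weight. Summed over all such parts, this further weight is less than $1/10$.

We claim that in each set occurring as a part during the run, the parts of $K$ can be ordered into a path of strong pairs. We use induction, going backwards through the run. Suppose that a move splits a set into two such paths. The weight between them exceeds $1-\gamma$, and less than $1/10$ of it touches their interior parts. So one of the at most four pairs of ends has weight at least $1/5$. That pair is strong, and it joins the two paths into one.

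Thus all $k$ parts form a path of strong pairs. Consider its first part. Its weight to the second part is at most $2+2k\gamma-(1-\gamma)$, and its weight to the other interior parts is less than $1/10$. So its weight to the last part exceeds $1/5$, and that pair is strong too. Hence $K$ is a near-cycle. By (ii), it is a unit cycle.

\medskip
Together with \S\ref{sec:bounded}, this proves Theorem~\ref{thm:stab}. \qed

\section{The Exact Count}

\subsection{Counting Unit Cycles}\label{sec:cycles}

An \emph{arc} of a unit cycle is a union of consecutive parts, other than $\emptyset$ and $V$.

\begin{lemma}\label{lem:cycles}
Let $G$ have $n\ge2$ vertices. Suppose that every $k$-cut has weight at least $k$, and that every unit cycle has at most $\ell$ parts, where $\ell\ge k$. Then $G$ has at most $\frac{n-2}{\ell-2}\binom\ell k$ unit cycles with $k$ parts.
\end{lemma}

\begin{proof}
Every part of a unit cycle with at least $k$ parts is $1$-connected. Indeed, we can coarsen the cycle to $k$ parts while keeping this one, split it, and merge a consecutive pair not containing it. It follows that every arc is $1$-connected too.

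We use induction on $n$. Let $\mathcal C$ be a longest unit cycle, and call its parts \emph{cells}. We may assume that it has $m\ge k$ cells. Let $K$ be a unit cycle with $k$ parts, and let $X$ be an arc of $K$.

We claim that $X$ is a union of cells, or else $X$ or $V\sm X$ lies inside one cell. Since $w(\partial X)=2$, the cut $(X,V\sm X)$ splits at most two cells.
\begin{itemize}
\item Suppose that it splits exactly one cell $S$, and that the other cells are not all on one side. Then it cuts weight exactly $1$ inside $S$, it separates exactly one consecutive pair of other cells, and it cuts nothing else. Splitting $S$ along this cut gives a longer unit cycle, a contradiction.
\item Suppose that it splits two cells $S$ and $S'$. Then it cuts weight exactly $1$ inside each, and nothing else. If the other cells form two arcs on opposite sides, splitting $S$ and $S'$ gives a longer unit cycle. Otherwise the other cells all lie on one side, say in $X$. The arc $V\sm X$ is $1$-connected, so $w(S\sm X,S'\sm X)\ge1$. Hence $S$ and $S'$ are consecutive, and all edges between them join $S\sm X$ to $S'\sm X$. Again, splitting both gives a longer unit cycle.
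\end{itemize}
This proves the claim.

Now suppose that a cell $S$ meets at least two parts of $K$. We show that $V\sm S$ meets only one. Suppose not. If some part of $K$ meets both $S$ and $V\sm S$, let $X$ be that part. Otherwise, let $X$ be the union of two consecutive parts, one inside $S$ and one outside. In both cases the cut $(X,V\sm X)$ splits $S$ and also $V\sm S$. This contradicts the claim.

So $K$ either coarsens $\mathcal C$, or is a unit cycle of the smaller graph obtained by contracting $V\sm S$ for some cell $S$. Put $\beta:=\binom\ell k/(\ell-2)$. The function $\binom xk/(x-2)$ is increasing for $x\ge k$, so there are at most $\binom mk\le(m-2)\beta$ cycles of the first kind. By induction, there are at most $\sum_S(|S|-1)\beta=(n-m)\beta$ of the second kind.
\end{proof}

\subsection{Proof of the Extremal Theorem}

Suppose first that $G$ has one cycle, unit weights and at most $k-2$ bridges. Deleting $k-1$ edges leaves fewer than $k$ components. Any $k$ of the $n$ edges include two cycle edges, and so form a $k$-cut. Thus $G$ has exactly $\binom nk$ minimum $k$-cuts.

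Conversely, suppose that $n\ge k^C$ and that $G$ has $g\ge\binom nk$ minimum $k$-cuts. We show that $G$ is one of these graphs. By the form of Theorem~\ref{thm:stab} proved above, at least $(1-n^{-c})\binom nk$ of its minimum $k$-cuts are unit cycles. In particular, $\lambda_k=k$ and $Q=\{V\}$.

\paragraph{A long cycle.} Let $\mathcal C$ be a longest unit cycle, with $\ell=n-h$ cells. The bound in Lemma~\ref{lem:cycles} is at most $\frac\ell n\binom nk$, so $h\le n^{1-c}$. Call an edge \emph{plain} if it joins two consecutive cells that are single vertices. Let $p=n-a$ be the number of plain edges. At most $h$ cells have more than one vertex, so $a\le3h$. In particular, $p\ge n/2$.

Fix a plain edge $e$, and let $G':=G-e$. The other plain edges are bridges of $G'$ with weight $1$. We claim that
\begin{equation}\label{eq:hall}
\text{every partition of $G'$ into $j+1\le k$ parts has weight at least $j$.}
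\end{equation}
Indeed, given a lighter one, we could refine it along $k-1-j$ uncut plain bridges and then put $e$ back. This would give at least $k$ parts at weight less than $k$.

\paragraph{The cuts of weight one.} Let $G'$ have $M$ cuts of weight $1$. No two of them cross or share an edge, since either would yield a partition into three parts of weight less than $2$. So in the tree representing them, each edge of $G'$ joins equal or adjacent nodes. In particular, no node is empty.

Contracting the nodes in $G$ thus gives a graph with $M+1$ vertices, one cycle, and unit weights. Its cycle has length at most $\ell$. It has at most $k-2$ bridges, because $\lambda_k=k$. Hence $d:=n-1-M$ satisfies $d\ge\max(0,h-k)$. If $d=0$, the nodes are single vertices and $G$ has the required form. So assume $d\ge1$, and note that $a\le3(d+k)\le6kd$. We will derive a contradiction.

\paragraph{The count.} Let $H$ be obtained from $G'$ by contracting its $p-1$ plain edges, so that $H$ has $a+1$ vertices. Let $T_j$ be the number of edge sets of weight $j$ that have the form $E(P)$ for a partition $P$ of $H$. We contracted only bridges, so each cycle of $H$ is a cycle of $G'$. Hence the non-plain edges of any minimum $k$-cut of $G$ form such a set. It follows that
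\[
g\le\sum_{j=0}^k\binom p{k-j}T_j.
\]
We have $T_0=1$. By \eqref{eq:hall}, $T_1=M-(p-1)=a-d$.

For $j\ge2$, apply Lemma~\ref{lem:perc} to the contraction $H+e$ of $G$, with $F=\{e\}$ and $\eps=c/4$. The graph $H$ is $1$-connected by \eqref{eq:hall}. So by Fact~\ref{fact:karger}(a), a partition with at most $Dk$ parts refines at most $k^{O(j)}$ partitions of $H$ of weight $j$. Hence $T_j\le T^j$, where $T=k^{O(1)}a^{1+\eps}$.

Since $a\le3n^{1-c}$ and $a\le6kd$, we have $T\le k^{O(1)}n^{1-c/2}$ and $T^2\le k^{O(1)}d\,n^{1-c/2}$. Also, $\binom p{k-j}\le(4k/n)^{j-1}\binom p{k-1}$. For $C$ large enough, we get
\[
\sum_{j=2}^k\binom p{k-j}T_j\le\frac{8kT^2}n\binom p{k-1}<d\binom p{k-1}.
\]
Therefore $g<\binom pk+a\binom p{k-1}\le\binom{p+a}k=\binom nk$. This contradiction proves Theorem~\ref{thm:main}. \qed

\subsection{All Values of $n$}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
By Theorem~\ref{thm:main}, we may assume that $n<k^C$. Fix $\eps\in(0,1]$, and apply Lemma~\ref{lem:perc} with $F=\emptyset$. A minimum $k$-cut refined by $\mathcal D$ is still minimum after we contract the parts of $\mathcal D$. By Fact~\ref{fact:karger}(b), the number of minimum $k$-cuts is therefore at most
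\[
2\cdot4^{Dk}(1+n/k)^{(1+\eps)k}\le2\cdot4^{(D+1)k}\,k^{\eps Ck}\binom nk.
\]
Here $D$ depends only on $\eps$, and $\eps$ is arbitrarily small.
\end{proof}

\appendix
\section{Deferred Proofs}\label{app}

\subsection{Proof of Lemma~\ref{lem:cheap}}

(a) Start with $Q$. As long as some cut of weight less than $1+1/k$ splits a current part, refine by that cut. If we ever added $\kappa$ parts, we would do so within $\kappa$ steps, at cost less than $\kappa+1$. This contradicts \eqref{eq:Q}. So we stop with fewer than $k$ parts.

(b) Take a Gomory--Hu tree~\cite{GH61} of $G-F$, and delete its edges of weight at most $1-\xi$. Let $\mathcal A$ be the partition into the resulting components. No cut of weight at most $1-\xi$ in $G-F$ splits a part of $\mathcal A$. The deleted tree edges give a laminar family of $|\mathcal A|-1$ sets $Z$, each with $w(\partial Z\sm F)\le1-\xi$. We bound the size of this family.

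Call a collection of $\kappa$ disjoint nonempty sets a \emph{batch} if the edges outside $F$ that leave these sets have total weight at most $(\kappa+1)(1-\xi)$. By \eqref{eq:iso}, the edges of $F$ that leave the sets of a batch without roots have weight at least $\xi$. So there are at most $6k/\xi+k$ batches with pairwise disjoint unions.

Any $\kappa$ minimal members of the family form a batch. So the number $L$ of minimal members is $O(k^2/\xi)$. Fewer than $L$ members have two or more children. The members with exactly one child form fewer than $2L$ chains. For each of them, consider the difference between it and its child. Any $\kappa$ consecutive differences in a chain form a batch. Hence there are at most $\kappa(6k/\xi+k+2L)=O(k^3/\xi)$ such members. \qed

\subsection{Proof of Lemma~\ref{lem:perc} and Corollary~\ref{cor:count}}

\begin{proof}[Proof of Lemma~\ref{lem:perc}]
Hidden constants may depend on $\eps$. Put $\beta:=\eps/4$ and $H:=G-E(Q)$. Call a nonempty proper subset $S$ of a part of $Q$ \emph{thin} if $w(\partial_HS)<2(1-\beta)$. By \eqref{eq:Q}, every thin set has $w(\partial_HS)\ge1$.

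There are $O(n)$ thin sets. To see this, put $j:=1+\min(\kappa,\lceil1/\beta\rceil)$. By \eqref{eq:Q}, dividing a part of $Q$ into $j$ sets costs at least $(1-\beta)j$. If $j=2$, there are no thin sets. Otherwise we apply Fact~\ref{fact:medium} to each part with at least $j$ vertices. Smaller parts have $O(1)$ subsets each.

Give each edge $e$ of $H-F$ an independent exponential clock with rate $w(e)$. The \emph{clusters} at time $\tau$ are the components formed by the edges whose clocks have rung. Let $\mathcal D$ be the partition into clusters at time $t:=(1+\eps)\ln(1+n/k)$. With probability at least $e^{-t\,w(E(P)\sm F)}$, no edge of $E(P)$ has rung by then, and so $\mathcal D$ refines $P$. Conditioning on this event amounts to running the process on $H-F'$, where $F':=F\cup E(P)$ has weight at most $6k$.

Let $\phi(\tau)$ be the expected number of clusters in this conditioned process. Fewer than $k$ clusters are whole parts of $Q$. At most $12k/\beta$ clusters $S$ have $w(\partial_HS\cap F')>\beta$. Any other thin set is a cluster with probability at most $e^{-(1-\beta)\tau}$. All remaining clusters have boundary weight at least $2(1-\beta)$ in $H$. The number of clusters drops at a rate equal to the weight between clusters in $H-F'$. Therefore
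\[
\phi'(\tau)\le-(1-\beta)\phi(\tau)+O(n)\,e^{-(1-\beta)\tau}+O(k).
\]
Since $\phi(0)=n$, we get $\phi(t)\le O(1+t)\,n\,e^{-(1-\beta)t}+O(k)$. This is $O(k)$, because $(1-\beta)(1+\eps)\ge1+\eps/2$. Markov's inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:count}]
Take $F=E(Y)$. Given a family of refinements of cost at most $y$ and weight at most $3k$, some outcome $\mathcal D$ with at most $Dk$ parts refines at least a $\frac12n^{-(1+\eps)y}$ fraction of them. For (a), note that $\mathcal D$ has only $k^{O(k)}$ coarsenings. For the first claim of (b), contract the parts of $\mathcal D$ in $G[U]$, and apply Fact~\ref{fact:karger}(a). For the second claim, contract instead the parts of the partition $\mathcal A$ given by Lemma~\ref{lem:cheap}(b) with $\xi=\gamma$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:nonstiff}}\label{app:stiff}

If $\lambda_k\le k/2$, then Corollary~\ref{cor:count}(a) shows that the family of all minimum $k$-cuts is negligible. So assume $\lambda_k>k/2$. Let $K$ be a minimum $k$-cut with a refinement $K'$ that adds $i\le r$ parts at cost less than $si$. Then $w(K')\le k+\rho k\le2k$. There are $k^{O(k)}$ choices for $K$ given $K'$, so we count the partitions $K'$.

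\paragraph{Much of the weight is on light pairs.} The pairs of $K'$ of weight at least $s$ contain no forest with $i$ edges. Otherwise, merging along that forest would give a $k$-cut lighter than $K$. So merging all these pairs leaves more than $k$ parts. Their total weight is therefore at most $w(K')-\lambda_k\le r$.

Any $m$ parts of $K'$ span weight at most $\max(r,m)$. This follows by merging them and using either the definition of $\lambda_k$ or \eqref{eq:norm}. Call a part \emph{low} if its boundary weight is at most $40$. At most $k/10$ parts are not low, and they span weight at most $k/10$. Hence the pairs that have weight less than $s$ and contain a low part have total weight at least $k/2-r-k/10\ge k/4$.

\paragraph{Choosing cheap parts.} Independently for each part of $K'$, put it in $R$ with probability $\theta$, in $S$ with probability $\theta$, and in neither otherwise. Let $S'$ consist of the parts in $S$ whose weight to the other parts in $R\cup S$ is at most $1-\eta/2$.

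Consider a pair $\{u,v\}$ of weight less than $s$, with $v$ low. Condition on $v\in S$ and $u\in R$. The expected weight from $v$ to the remaining parts in $R\cup S$ is at most $80\theta=\eta/4$. So $v\in S'$ with conditional probability at least $1/2$. Consequently, some outcome has $w(S',R)\ge\theta^2k/8=4\rho k$.

\paragraph{Counting.} Let $Z$ be obtained from $K'$ by merging $R\cup S'$ into one part. Let $Z_1$ be obtained from $Z$ by splitting off each member of $S'$. Then $K'$ refines $Z_1$ at some cost $y$, and
\[
w(Z)+y\le w(K')-4\rho k\le k-3\rho k.
\]
Given $Z$, all parts of $Z_1$ are unions of parts of the partition $\mathcal A$ from Lemma~\ref{lem:cheap}(b), taken with $F=E(Z)$ and $\xi=\eta/2$. Contract the parts of $\mathcal A\wedge Q$, which leaves $O(k^4)$ vertices. Corollary~\ref{cor:count}(a), applied to this graph, gives $k^{O(k)}$ choices for $Z_1$.

Now round $w(Z)$ and $y$ up to integers, and apply Corollary~\ref{cor:count}(a) in $G$ to count the choices for $Z$ and for $K'$ given $Z_1$. Since $\eps\le\rho$ and $k\ge k_0$, the total is at most
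\[
k^{O(k)}n^{(1+\eps)(k-3\rho k+2)}\le k^{O(k)}n^{k-\rho k}.
\]
This is negligible for $n\ge k^C$. \qed

\end{document}
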